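\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsthm, amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\tw}{tw}

\title{Partitioning a planar graph into a linear forest and a graph of treewidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knauer, Rambaud and Ueckerdt (2024) asked whether every planar graph has an induced forest whose deletion leaves a chordal or an outerplanar graph. We show that every planar graph has an induced linear forest whose deletion leaves a subgraph of a chordal planar graph, that is, a graph of treewidth at most $3$. For forests of bounded maximum degree the constant $3$ is best possible, and for such forests their question has a negative answer.
\end{abstract}

How simple can a planar graph be made by deleting an induced forest? Knauer, Rambaud and Ueckerdt \cite{kru} proposed the following.

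\begin{problem}\label{problem}
Does every planar graph have a vertex partition into a forest and a chordal graph? Does it have one into a forest and an outerplanar graph?
\end{problem}

Two forests do not always suffice \cite{ck}. Thomassen \cite{thomassen} proved that every planar graph can be partitioned into a forest and a $2$-degenerate graph, and also into two graphs in which all cycles are triangles. In the second result, neither part can be required to be a forest~\cite{kru}.

Outerplanar graphs have treewidth at most $2$, and the subgraphs of chordal planar graphs are exactly the planar graphs of treewidth at most $3$ (see \cite{kv}). Both halves of Problem~\ref{problem} therefore predict an induced forest whose deletion leaves treewidth at most $3$. Thomassen's theorem gives no bound on the treewidth, since grids are $2$-degenerate, and we are not aware of an earlier constant bound.

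We confirm this prediction, even with a \emph{linear} forest, that is, a forest whose components are paths. Our result also strengthens the theorem of Poh \cite{poh} and Goddard \cite{goddard} that planar graphs can be partitioned into three linear forests.

\begin{theorem}\label{thm:main}
The vertex set of every planar graph $G$ can be partitioned into sets $V_1$, $V_2$, $V_3$, each inducing a linear forest, so that $G - V_1$ has treewidth at most $3$.
\end{theorem}

The proof follows Poh's induction, in which a near-triangulation bounded by two precolored paths is cut along a third path. We add a rule for choosing the third path, and a hypothesis that controls how the vertices outside $V_1$ link the ends of the precolored paths.

If we no longer split $G - V_1$ into two linear forests, the result extends beyond planar graphs.

\begin{theorem}\label{thm:minor}
Every graph with no $K_5$ minor can be partitioned into a linear forest and a graph of treewidth at most $3$.
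\end{theorem}

The treewidth cannot be lowered, the length of the paths cannot be bounded, and $K_5$ cannot be replaced by $K_6$.

\begin{theorem}\label{thm:sharp}
Let $d$, $k$ and $\ell$ be positive integers.
\begin{itemize}
\item[\normalfont{(i)}] There is a planar graph $G$ such that, whenever $A \subseteq V(G)$ induces a forest of maximum degree at most $d$, the graph $G - A$ contains a subdivision of $K_4$ and an induced $6$-cycle.
\item[\normalfont{(ii)}] There is a planar graph $G$ such that, whenever $G - A$ has treewidth at most $k$, the graph $G[A]$ contains an induced path on $\ell$ vertices.
\item[\normalfont{(iii)}] There is a graph $G$ with no $K_6$ minor such that, whenever $G - A$ has treewidth at most $k$, the graph $G[A]$ contains a triangle.
\end{itemize}
\end{theorem}

These results settle the case of forests of bounded degree. Let $\mathcal F$ be a class of forests of bounded maximum degree that is closed under taking induced subgraphs. By Theorems \ref{thm:main} and \ref{thm:sharp}, all planar graphs can be partitioned into a member of $\mathcal F$ and a graph of treewidth at most $k$ if and only if $k \geq 3$ and $\mathcal F$ contains all linear forests. Moreover, both halves of Problem~\ref{problem} fail if the forest must belong to $\mathcal F$.

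For forests of unbounded degree we do not resolve Problem \ref{problem} as stated, since our second part is only a subgraph of a chordal planar graph. In that setting the optimal treewidth is $2$ or $3$, and we do not know which.

\section{The proof of Theorem \ref{thm:main}}

All graphs are finite and simple, and colorings need not be proper. We write $\tw(G)$ for the treewidth of $G$. Treewidth does not increase under taking minors, and it is at most $3$ for every graph on at most five vertices other than $K_5$. We also rely throughout on the following standard fact (see \cite[Chapter 12]{diestel}).

\begin{lemma}\label{lem:sum}
If $H_1 \cap H_2$ is a complete graph or is empty, then
\[
\tw(H_1 \cup H_2) = \max\{\tw(H_1), \tw(H_2)\}.
\]
\end{lemma}

A \emph{disc} is a plane graph that is either a single edge, or is $2$-connected with every bounded face a triangle. Its \emph{boundary} is the cyclic sequence of the vertices on its outer face, and its other vertices are \emph{internal}. A \emph{strip} is a tuple $S = (G, P, Q, \alpha, \beta)$ in which
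\begin{itemize}
\item $G$ is a disc,
\item $P = p_1 \dots p_m$ and $Q = q_1 \dots q_n$, with $m, n \geq 1$, are disjoint induced paths of $G$ such that the boundary of $G$ is $p_1, \dots, p_m, q_n, \dots, q_1$, and
\item $\alpha$ and $\beta$ are distinct elements of $\{1, 2, 3\}$.
\end{itemize}

Given a coloring $\varphi \colon V(G) \to \{1, 2, 3\}$, we obtain a graph $H(S, \varphi)$ from $G$ by adding a new, uncolored vertex $x$ adjacent to $p_1$, $p_m$, $q_1$ and $q_n$, and then deleting all vertices of color $1$. The same vertex $x$ is used for all strips. We call $\varphi$ a \emph{solution} of $S$ if
\begin{itemize}
\item[(C1)] the vertices of $P$ have color $\alpha$, those of $Q$ have color $\beta$, and no internal vertex has a neighbor of its own color on the boundary;
\item[(C2)] each color class induces a linear forest;
\item[(C3)] $H(S, \varphi)$ has treewidth at most $3$.
\end{itemize}
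These definitions are unchanged if $(P, \alpha)$ and $(Q, \beta)$ are interchanged.

\begin{theorem}\label{thm:strip}
Every strip has a solution.
\end{theorem}

Theorem \ref{thm:main} is a consequence. Its conclusion is trivial for graphs on at most two vertices and is preserved by deleting edges, so we may assume that $G$ is a plane triangulation. Let $P$ be an edge of the outer triangle and let $Q$ be its third vertex. For a solution $\varphi$ of $(G, P, Q, 2, 1)$, the sets $V_i = \varphi^{-1}(i)$ are as required.

Suppose that Theorem \ref{thm:strip} fails. A \emph{minimal counterexample} is a strip with no solution whose graph has as few vertices as possible. The next two lemmas describe such a strip.

\begin{lemma}\label{lem:chord}
If $S = (G, P, Q, \alpha, \beta)$ is a minimal counterexample, then $G$ has at least four vertices and its outer cycle has no chord.
\end{lemma}

\begin{proof}
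If $G$ has at most three vertices, then none of them is internal. The coloring $\varphi$ prescribed by (C1) is then a solution, because $H(S, \varphi)$ has at most four vertices.

Suppose that the outer cycle has a chord. Since $P$ and $Q$ are induced, the chord is of the form $p_a q_b$. It divides $G$ into discs $G_1$ and $G_2$, each with fewer vertices than $G$, which give strips
\[
S_1 = (G_1,\ p_1 \dots p_a,\ q_1 \dots q_b,\ \alpha, \beta), \qquad
S_2 = (G_2,\ p_a \dots p_m,\ q_b \dots q_n,\ \alpha, \beta).
\]
Let $\varphi_1$ and $\varphi_2$ be solutions of these strips. They agree on $p_a$ and $q_b$, so together they define a coloring $\varphi$ of $G$.

Each internal vertex of $G$ is internal in some $G_i$ and has all its neighbors in that $G_i$. Hence (C1) holds. Consequently, every monochromatic component of $G$ is $P$, or $Q$, or a monochromatic component of some $G_i$ consisting of internal vertices. This gives (C2).

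The graphs $H(S_1, \varphi_1)$ and $H(S_2, \varphi_2)$ intersect in the complete graph formed by $x$ and those of $p_a$, $q_b$ that do not have color $1$. Their union contains $H(S, \varphi)$, so (C3) follows from Lemma~\ref{lem:sum}. Thus $S$ has a solution, a contradiction.
\end{proof}

\begin{lemma}\label{lem:path}
If $S = (G, P, Q, \alpha, \beta)$ is a minimal counterexample, then $G$ has an induced path $R = r_1 \dots r_t$, with $t \geq 1$, such that
\begin{itemize}
\item each of $p_1 q_1 r_1$ and $p_m q_n r_t$ bounds a face, and
\item every vertex of $R$ is internal and has a neighbor in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be the outer cycle of $G$, and let $1 \leq j \leq n$. As the bounded faces are triangles, the neighbors of $q_j$, taken in their order around $q_j$, form a path between the two neighbors of $q_j$ on $C$. Let $L_j$ be this path with its ends removed. By Lemma \ref{lem:chord}, all vertices of $L_j$ are internal.

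The path $L_j$ is not empty. Otherwise $q_j$ and its two neighbors on $C$ would form a bounded face. Since $C$ has no chord, $G$ would then be a triangle, contrary to Lemma \ref{lem:chord}.

Let $r$ and $r'$ be the third vertices of the bounded faces incident with $p_1 q_1$ and $p_m q_n$, respectively. Then $r \in V(L_1)$ and $r' \in V(L_n)$. For $j < n$, both $L_j$ and $L_{j+1}$ contain the third vertex of the bounded face incident with $q_j q_{j+1}$. Hence $V(L_1) \cup \dots \cup V(L_n)$ induces a connected subgraph of $G$. We take for $R$ a shortest path from $r$ to $r'$ in this subgraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
Let $S = (G, P, Q, \alpha, \beta)$ be a minimal counterexample. After interchanging the two paths if necessary, we have $\alpha \neq 1$. Let $R$ be the path given by Lemma~\ref{lem:path}, and let $\gamma$ be the color different from $\alpha$ and $\beta$.

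The graph obtained from $G$ by deleting the edges $p_1 q_1$ and $p_m q_n$ is the union of two discs $G_1$ and $G_2$ with $G_1 \cap G_2 = R$, whose boundaries are
\[
p_1, \dots, p_m, r_t, \dots, r_1 \qquad \text{and} \qquad r_1, \dots, r_t, q_n, \dots, q_1,
\]
respectively. Here $G_1$ is a single edge if $m = t = 1$, and $G_2$ is a single edge if $n = t = 1$. Both discs have fewer vertices than $G$, so the strips
\[
S_1 = (G_1, P, R, \alpha, \gamma) \qquad \text{and} \qquad S_2 = (G_2, R, Q, \gamma, \beta)
\]
have solutions $\varphi_1$ and $\varphi_2$. These agree on $R$ and so define a coloring $\varphi$ of $G$. We show that $\varphi$ is a solution of $S$.

An internal vertex of $G$ either lies on $R$ and has color $\gamma$, or is internal in some $G_i$ and has all its neighbors in that $G_i$. This gives (C1). By (C1) for $S_1$ and $S_2$, every monochromatic component of $G$ is one of the induced paths $P$, $Q$, $R$, or a monochromatic component of some $G_i$ consisting of internal vertices of $G_i$. This gives (C2). To prove (C3), we write $B_i = G_i - \varphi_i^{-1}(1)$ for $i \in \{1, 2\}$ and consider which path has color $1$.

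\bigskip

\noindent\textbf{Case 1:} \emph{$\gamma = 1$.}
Now $B_1$ and $B_2$ are disjoint. Let $B_1'$ be $B_1$ together with the edge $p_1 p_m$ if $m > 1$, and let $B_2'$ be $B_2$ together with the edge $q_1 q_n$ if $n > 1$; no edge is added for a one-vertex path. We obtain $B_1'$ from $H(S_1, \varphi_1)$ by contracting $x p_1$, and $B_2'$ from $H(S_2, \varphi_2)$ by contracting $x q_1$. Thus both have treewidth at most $3$.

Let $W$ be the graph on $\{x, p_1, p_m, q_1, q_n\}$ in which $x$ is adjacent to all other vertices and whose remaining edges are $p_1 q_1$, $p_m q_n$, $p_1 p_m$ (if $m > 1$) and $q_1 q_n$ (if $n > 1$). If $W$ has five vertices, then $p_1$ and $q_n$ are not adjacent in $W$. Hence $\tw(W) \leq 3$. Each of $B_1'$ and $B_2'$ meets $W$ in a vertex or an edge, and $H(S, \varphi) \subseteq W \cup B_1' \cup B_2'$. Two applications of Lemma~\ref{lem:sum} give (C3).

\bigskip

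\noindent\textbf{Case 2:} \emph{$\beta = 1$.}
Now the vertices of $Q$ are absent from $H(S, \varphi)$, and therefore
\[
H(S, \varphi) \subseteq H(S_1, \varphi_1) \cup B_2.
\]
The two graphs on the right intersect in $R$. Let $D$ be a component of $B_2 - V(R)$, and let $N_D$ be the set of its neighbors in $R$. All vertices of $D$ are internal in $G_2$.

We claim that $N_D$ is a (possibly empty) clique. If not, then it contains $r_i$ and $r_j$ with $j \geq i + 2$. By Lemma \ref{lem:path}, the vertex $r_{i+1}$ has a neighbor $q$ in $Q$. The edge $r_{i+1} q$ belongs to $G_2$, and it is a chord of the outer cycle of $G_2$ because $r_{i+1}$ is not an end of $R$. Its ends separate $r_i$ from $r_j$ on that cycle. A path from $r_i$ to $r_j$ through $D$ would have to cross this chord, which is impossible.

For each $D$, the graph $B_2[V(D) \cup N_D]$ is a subgraph of $H(S_2, \varphi_2)$ and so has treewidth at most $3$. Add these graphs to $H(S_1, \varphi_1)$ one at a time. Each meets the graph built so far in the clique $N_D$, and the final result is $H(S_1, \varphi_1) \cup B_2$. Lemma \ref{lem:sum} again gives (C3).

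\bigskip

In both cases $\varphi$ is a solution of $S$, contrary to the choice of $S$.
\end{proof}

\section{The proof of Theorem \ref{thm:minor}}

We say that $G_1 \cup G_2$ is obtained by \emph{pasting} $G_1$ and $G_2$ if $G_1 \cap G_2$ is an edge or a triangle. The \emph{Wagner graph} consists of an $8$-cycle and the four edges joining its opposite vertices. By Wagner's theorem (\cite{wagner}; see \cite[Theorem 7.3.4]{diestel}), every edge-maximal graph with no $K_5$ minor and with at least four vertices can be built by repeated pasting from plane triangulations and copies of the Wagner graph.

Call a set $A \subseteq V(G)$ \emph{suitable} if $G[A]$ is a linear forest and $\tw(G - A) \leq 3$. Call $G$ \emph{extendable} if, for every clique $K$ with $|K| \leq 3$ and every $A_0 \subseteq K$ with $|A_0| \leq 2$, there is a suitable set $A$ such that $A \cap K = A_0$ and no edge joins $A_0$ to $A \setminus A_0$.

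\begin{lemma}\label{lem:paste}
A graph obtained by pasting two extendable graphs is extendable.
\end{lemma}

\begin{proof}
Let $G = G_1 \cup G_2$ be such a graph, let $L = V(G_1) \cap V(G_2)$, and let $K$ and $A_0$ be given. As $K$ is a clique, we may assume that $K \subseteq V(G_1)$. Let $A_1$ be a set given by the extendability of $G_1$ for $K$ and $A_0$. Since $A_1$ induces a forest, $|A_1 \cap L| \leq 2$. Let $A_2$ be a set given by the extendability of $G_2$ for $L$ and $A_1 \cap L$, and put $A = A_1 \cup A_2$.

No edge joins $A_1$ to $A_2 \setminus L$. Hence $G[A]$ is a linear forest, $A \cap K = A_0$, and no edge joins $A_0$ to $A \setminus A_0$. Finally, $G - A$ is the union of $G_1 - A_1$ and $G_2 - A_2$, which meet in the clique $L \setminus A$. Thus $\tw(G - A) \leq 3$ by Lemma \ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
A suitable set remains suitable when edges are deleted, and the empty set is suitable in a graph on at most three vertices. By Wagner's theorem and Lemma~\ref{lem:paste}, it suffices to show that plane triangulations and the Wagner graph are extendable. Let $G$ be one of these graphs, and let $K$ and $A_0$ be given.

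Suppose that $G$ is a plane triangulation. If it has a separating triangle, then it is obtained by pasting two smaller triangulations, and we are done by induction and Lemma \ref{lem:paste}. Otherwise $K$ is contained in a facial triangle $T$, which we may take to be the outer one. If $A_0 = \emptyset$, split $T$ into a vertex $P$ and an edge $Q$, and let $S = (G, P, Q, 2, 3)$. If $A_0 \neq \emptyset$, let $S = (G, T - A_0, T[A_0], 2, 1)$. By Theorem \ref{thm:strip}, the strip $S$ has a solution $\varphi$, and $A = \varphi^{-1}(1)$ is as required.

Suppose that $G$ is the Wagner graph. Deleting any one vertex of $G$ leaves a subdivision of $K_4$, which has treewidth $3$. We may therefore take $A = A_0$ if $A_0 \neq \emptyset$, and let $A$ consist of one vertex outside $K$ otherwise.
\end{proof}

\section{The proof of Theorem \ref{thm:sharp}}

For part (i) we place a triangle inside a cycle, as is done in \cite{kru} with a $3$-cycle, and we use the bound on the degree to keep the whole cycle out of the forest.

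\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Let $J$ consist of a $6$-cycle $c_1 \dots c_6$, called its \emph{rim}, and a triangle $t_1 t_2 t_3$, where each $t_j$ is adjacent to $c_{2j-1}$, $c_{2j}$ and $c_{2j+1}$ (with $c_7 = c_1$). The graph $J$ can be drawn in the plane with the rim as its outer cycle, so it remains planar when a new vertex is joined to the whole rim.

Start with a copy $J_0$ of $J$. For each vertex $v$ of its rim, take $d + 1$ new copies of $J$ and join $v$ to all vertices of their rims. Every block of the resulting graph $G$ is planar, and so $G$ is planar.

Let $A$ induce a forest of maximum degree at most $d$ in $G$. If $A$ contains a vertex $v$ of the rim of $J_0$, then it misses one of the $d + 1$ rims joined to $v$. So in any case some copy of $J$ has its rim in $G - A$, and this rim is an induced $6$-cycle. In the same copy, some $t_j$ lies outside $A$. Together with the rim, it forms a subdivision of $K_4$ in $G - A$.

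\medskip

(ii) Let $N = (k + 2)\ell$. Let $G$ be the triangulated grid on $\{1, \dots, N\}^2$, in which two vertices are adjacent if their difference is $\pm(1, 0)$, $\pm(0, 1)$ or $\pm(1, 1)$. Suppose that $G[A]$ has no induced path on $\ell$ vertices.

Divide the rows into $k + 2$ bands of $\ell$ consecutive rows. No path of $G[A]$ joins the first and last rows of a band, as a shortest such path would be induced and have at least $\ell$ vertices. By the Hex theorem \cite{gale}, each band therefore contains a path of $G - A$ from the first column to the last. This gives disjoint paths $X_1, \dots, X_{k+2}$. In the same way, $G - A$ contains disjoint paths $Y_1, \dots, Y_{k+2}$ from the first row to the last.

By planarity, every $X_i$ meets every $Y_j$. The graphs $X_i \cup Y_j$ are thus connected and pairwise intersecting. By the Helly property for subtrees of a tree, every tree-decomposition of $G - A$ has a bag that meets all of them. Such a bag meets every $X_i$ or every $Y_j$, so it has at least $k + 2$ vertices. Hence $\tw(G - A) > k$.

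\medskip

(iii) Let $\Gamma$ be the graph from (ii) for $\ell = 2$. Obtain $G$ from $\Gamma$ by taking a new copy $\Gamma_v$ of $\Gamma$ for each $v \in V(\Gamma)$ and joining $v$ to all vertices of $\Gamma_v$. Every block of $G$ can be made planar by deleting one vertex, so $G$ has no $K_6$ minor. Suppose that $\tw(G - A) \leq k$. By (ii) applied to $\Gamma$, the set $A$ contains a vertex $v$ of $\Gamma$. By (ii) applied to $\Gamma_v$, it also contains two adjacent vertices of $\Gamma_v$. These three vertices form a triangle.
\end{proof}

\end{document}
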